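\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\xa}{\textup{(\textsc{x1})}}
\newcommand{\xb}{\textup{(\textsc{x2})}}
\newcommand{\rb}{\textup{(\textsc{rb})}}
\newcommand{\ka}{\textup{(\textsc{k1})}}
\newcommand{\kb}{\textup{(\textsc{k2})}}

\title{\textsc{Repeated Discovery}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reverse Bayesianism and extended Bayesianism leave the probabilities of newly discovered events open. I characterize reverse Bayesian beliefs when discoveries recur and their order is irrelevant. If awareness grows by refinement, in any way that leaves at least two catch-all events, the decision maker either never learns or predicts by adding her observed counts to a single \emph{signed} prior. In a taxonomy with $L\ge2$ ranks, symmetry reduces this prior to $L+1$ parameters and forces it to be negative on every outcome. If awareness grows through new consequences of two or more acts, one unsurprising observation makes her certain that her awareness will stop growing.

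\bigskip
\noindent\emph{Key words: unawareness; reverse Bayesianism; extended Bayesianism; exchangeability.}
\end{abstract}

\section{Learning from Unforeseen Outcomes}

A decision maker (DM) who meets a possibility she had never imagined has two tasks. She must revise the probabilities of the events she already understood, and she must find probabilities for the events she has just come to understand. The leading theories address the first task. \emph{Reverse Bayesianism} \citep{kv13} asks that a discovery preserve the odds between old events. \emph{Extended Bayesianism} \citep{piermont} lets a discovery carry information, and asks that the posterior be a conditional of some extension of the prior. Neither says how likely the new events should be.

This paper shows that much of this freedom comes from studying one discovery at a time. I consider a DM who makes discoveries repeatedly and regards their order as irrelevant, and I find all of her reverse Bayesian beliefs, both when discoveries refine her state space and when they expand it. The following example is a repeated version of the one in \citet{piermont}.

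\begin{ex}
A physician records which disease, and which variant of it, each patient turns out to have. She learns of a disease or a variant only when a patient presents it. After nine patients she has seen four cases of $A1$, two of $B1$ and three of $C1$. She can bet on these three diagnoses, on an unfamiliar variant of $A$, of $B$ or of $C$, and on an unfamiliar disease. The tenth patient has a second variant of $C$, which she names $C2$. How likely is the eleventh to have $C2$? How likely is he to have a third variant of $C$? \hfill$\blacksquare$
\end{ex}

Suppose the physician accepts three principles. The order of the patients does not matter. She revises her old beliefs by conditioning on the part of the news that she could have foreseen, here ``an unfamiliar variant of $C$.'' And a discovery leaves unchanged the odds between events it does not touch, such as $A1$ against $B1$, or $A1$ against an unfamiliar disease. The last principle is the reverse Bayesian one. It does not mention the new events, and it does not apply when a familiar diagnosis recurs.

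The main result, Theorem \ref{thm:main}, is that these principles determine the form of all her beliefs. Unless she never learns at all, there is one additive set function $\alpha$, defined on every event she might ever conceive, such that after a history $h$ of $n$ outcomes from the set $X$ she gives the event $E$ probability
\begin{equation}\label{eq:rule}
\pi_h(E)=\frac{\alpha(E)+N_h(E)}{\alpha(X)+n},
\end{equation}
where $N_h(E)$ counts the past outcomes in $E$. The theorem holds whatever distinctions her discoveries bring with them, provided she can always distinguish at least two ways in which the next outcome might be new. If she also treats alike the things she cannot yet tell apart, $\alpha$ can reduce to a few numbers.

\addtocounter{ex}{-1}
\begin{ex}[continued]
Suppose the names of diseases and variants play no role in the physician's beliefs. After her first patient she gave probability $\frac14$ to the next having the same variant and $\frac38$ to his having the same disease. A second identical case would have raised the former to $\frac12$. By Theorem \ref{thm:tax} these three numbers settle everything: $\alpha$ equals $1$ on $X$, $-\frac14$ on each disease and $-\frac12$ on each variant. So the eleventh patient has $C2$ with probability $\frac1{22}$, and a third variant of $C$ with probability $\frac3{44}$. \hfill$\blacksquare$
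\end{ex}

The function $\alpha$ acts as a prior, but it need not be a measure. All the probabilities the DM actually holds are positive, because an outcome's negative weight is offset by its own count as soon as she can name it. In the example the negative sign is forced by the principles. It also has a meaning. The DM's response to a discovery $x$ can be explained by an exchangeable belief that already allowed for $x$ exactly when $\alpha(\{x\})>0$. So the sign separates outcomes that are merely unlikely from outcomes that are unforeseen.

The second half of the paper turns to the model in which reverse Bayesianism was first proposed. There a state lists the consequence of each act, and the state space expands when a new consequence is found. The DM can then describe states she has never seen, by recombining consequences, and this changes the answer.

\addtocounter{ex}{-1}
\begin{ex}[continued]
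The physician now tests two drugs on each patient's sample and records the pair of reactions. When a sample shows a reaction she has never seen, she preserves the odds between all pairs of familiar reactions. By Theorem \ref{thm:finite}, once a single sample has shown only familiar reactions, she must be willing to bet at any odds that she will only ever see finitely many. With one drug she would be under no such obligation. \hfill$\blacksquare$
\end{ex}

In this model, then, reverse Bayesianism is at odds with a lasting awareness of one's own unawareness. Extended Bayesianism is not, which gives a new reason to prefer it.

Section \ref{sec:model} sets out the model and states the representation. Section \ref{sec:bets} restates it in terms of bets and proves it. Section \ref{sec:tax} solves the case of taxonomies. Section \ref{sec:kv} proves the finiteness result and then characterizes reverse Bayesian beliefs about acts and consequences. Section \ref{sec:lit} discusses earlier work.

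\section{Reverse Bayesianism and Signed Priors}\label{sec:model}

At each date the DM observes an outcome from a set $X$. A \emph{history} $h$ is a nonempty finite sequence of outcomes. Write $|h|$ for its length, $F_h$ for the set of its entries, and $N_h(E)$ for the number of its entries in $E\subseteq X$, counted with multiplicity. Juxtaposition, as in $hx$, denotes concatenation. What the DM can conceive depends on what she has seen.

\begin{definition}
A \emph{vocabulary} assigns to each nonempty finite $F\subseteq X$ a finite algebra $\Sigma_F$ on $X$, such that $\{x\}\in\Sigma_F$ for $x\in F$ and $\Sigma_F\subseteq\Sigma_G$ for $F\subseteq G$. The atoms of $\Sigma_F$ are its \emph{cells}, and the cells disjoint from $F$ are its \emph{catch-alls}. The vocabulary is \emph{branching} if every $\Sigma_F$ has at least two catch-alls.
\end{definition}

Put $\Sigma_h=\Sigma_{F_h}$ and $\Sigma_\infty=\bigcup_F\Sigma_F$. Call $x$ a \emph{discovery} at $h$ if $x\notin F_h$. A discovery may split any number of cells, including cells that do not contain it. A catch-all may be a single outcome that the DM can describe but has not met.

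After $h$ the DM holds a probability $\Pi_h$ on infinite sequences of cells of $\Sigma_h$. This is her belief about all future outcomes, in the terms now available to her. Let $\pi_h$ be its marginal on the next outcome. I assume throughout that $\pi_h$ is positive on every cell.

\begin{definition}
The DM is an \emph{exchangeable learner} if, for every history $h$,
\begin{enumerate}
\item[\xa] $\Pi_h$ is exchangeable, and is unchanged when the entries of $h$ are permuted;
\item[\xb] if $x$ lies in the cell $C$ of $\Sigma_h$, then on events expressible through $\Sigma_h$, $\Pi_{hx}$ agrees with the $\Pi_h$-distribution of the outcomes after the next, given that the next lies in $C$.
\end{enumerate}
She is \emph{reverse Bayesian} if
\begin{enumerate}
\item[\rb] for every discovery $x$ at $h$ and all nonempty $E,E'\in\Sigma_h$ that do not contain $x$,
$$\frac{\pi_{hx}(E)}{\pi_{hx}(E')}=\frac{\pi_h(E)}{\pi_h(E')}.$$
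\end{enumerate}
\end{definition}

Condition \xb\ applies Bayes' rule to the foreseen part of the evidence, and says that refining the vocabulary does not by itself move old probabilities. For a DM who treats all members of a cell alike, it is just Bayes' rule. Condition \rb\ exempts the events containing $x$, so a discovery may make similar outcomes more likely.

\begin{rmk}\label{rmk:eb}
An exchangeable learner is an extended Bayesian. Fix $h$ and $x$, and take as states the sequences of outcomes from date $|h|+1$ on. The prior is $\Pi_h$. The evidence is that the first of these outcomes is $x$. The posterior is sure of this and follows $\Pi_{hx}$ thereafter. As in \citet{piermont}, call an extension of the prior a \emph{witness} if it gives the evidence positive probability and yields the posterior upon conditioning. By \xb, the following is a witness. When the first outcome falls in the cell of $x$, let it be $x$ and continue with $\Pi_{hx}$. Otherwise follow $\Pi_h$, replacing each cell by a fixed one of its subcells.

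If $\{x\}\notin\Sigma_h$, the evidence contains no nonempty event on which the prior is defined. This is the case Piermont calls completely non-measurable, in which extended Bayesianism alone has the least to say.
\end{rmk}

Recall that a \emph{P\'olya urn} draws a color with probability proportional to its weight and then adds $1$ to that weight. Its draws are exchangeable, and merging colors gives another P\'olya urn.

\begin{definition}
A \emph{signed prior} is a finitely additive $\alpha:\Sigma_\infty\to\mathbb{R}$ such that $\alpha(C)>0$ for every catch-all $C$ of every $\Sigma_F$, and $\alpha(\{x\})>-1$ for every $x$. The DM \emph{follows} $\alpha$ if each $\Pi_h$ is the law of the P\'olya urn on the cells of $\Sigma_h$ with initial weights $\alpha+N_h$. She is \emph{stubborn} if there is a finitely additive probability $\alpha$ on $\Sigma_\infty$, positive on nonempty sets, such that each $\Pi_h$ is i.i.d.\ with marginal $\alpha$.
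\end{definition}

A DM who follows $\alpha$ predicts by \eqref{eq:rule}. I write $\theta=\alpha(X)$. Both kinds of DM satisfy \xa\ and \xb, by the properties of urns just recalled.

\begin{thm}\label{thm:main}
Let the vocabulary be branching. An exchangeable learner is reverse Bayesian if and only if she follows a signed prior or is stubborn. The two cases are exclusive, and $\alpha$ is unique.
\end{thm}

The proof is in the next section. The two examples below show a signed prior at work, and show that branching cannot be dropped.

\begin{ex}
Let $X=\mathbb{Q}$, and let $\Sigma_F$ be generated by the points of $F$ and the rays they bound. Fix $0<\sigma<1$ and $\tau>0$. Give weight $-\sigma$ to each point, $\sigma$ to each bounded open interval and $\tau$ to each open ray. Splitting an interval or a ray at a point preserves total weight, so this is a signed prior. A DM who follows it finds all gaps between past observations equally likely. \hfill$\blacksquare$
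\end{ex}

\begin{ex}\label{ex:list}
Let $X$ be infinite, and let $\Sigma_F$ be generated by the singletons of $F$. This is a plain list, with one catch-all. The Ewens rule gives a seen outcome $a$ probability $N_h(\{a\})/(\theta+|h|)$. A Bayesian who is unsure between two values of $\theta$ is an exchangeable learner and satisfies \rb. Her odds between seen outcomes would force $\alpha$ to vanish on points. But her probability of a discovery depends on $|F_h|$, so she follows no signed prior. \hfill$\blacksquare$
\end{ex}

\subsection{Identification}

The parameters can be read from bets on the next outcome. If $|h|=n$ and the nonempty event $E\in\Sigma_h$ does not contain $x$, then
$$\frac{\pi_{hx}(E)}{\pi_h(E)}=\frac{\theta+n}{\theta+n+1}.$$
One such ratio reveals $\theta$, and then $\alpha=(\theta+n)\pi_h-N_h$ on $\Sigma_h$. The ratio is the same whether or not $x$ is a discovery. Thus an assumption about discoveries alone also dictates the response to repetitions.

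\begin{rmk}
The ratio is always below one. So if even one discovery leaves \emph{all} old probabilities unchanged, the DM is stubborn. A DM who follows a signed prior, by contrast, learns the frequency of every event in her vocabulary, since $|\pi_h(E)-N_h(E)/n|\le(|\alpha(E)|+|\theta|)/(\theta+n)$.
\end{rmk}

By Remark \ref{rmk:eb} every discovery has a witness. One may ask for a witness that shares the DM's own view that order is irrelevant.

\begin{cor}\label{cor:witness}
Let the DM follow the signed prior $\alpha$, and let $x$ be a discovery at $h$. An exchangeable witness exists if and only if $\alpha(\{x\})>0$.
\end{cor}

\begin{proof}
If $\alpha(\{x\})>0$, then $\alpha+N_h$ is positive on every cell of $\Sigma_{hx}$, and the P\'olya urn with these weights is a witness.

Conversely, take an exchangeable witness that gives the evidence probability $\varepsilon>0$. Let $\xi$ be the limiting frequency of $x$. By de Finetti's theorem, the law of $\xi$ under $\Pi_{hx}$ has density $\xi/\varepsilon$ with respect to its law under the witness. Hence $1/\xi$ is $\Pi_{hx}$-integrable. Under $\Pi_{hx}$, $\xi$ has a beta distribution with first parameter $1+\alpha(\{x\})$. Integrability requires this parameter to exceed $1$.
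\end{proof}

\section{A Betting Characterization}\label{sec:bets}

For $t\ge0$ and $E\in\Sigma_h$, let $t_E$ be the bet that pays $t$ utils if the next outcome is in $E$, and nothing otherwise. Let $\succcurlyeq_h$ rank bets by their expected utility under $\pi_h$. Piermont's extension consistency says which preference reversals unforeseen evidence may cause. Its counterpart here says that a discovery can only help a bet on an event to which it belongs.

\begin{definition}
The DM is \emph{discovery consistent} if, for every discovery $x$ at $h$ and all $E,E'\in\Sigma_h$, the preferences $t_E\succcurlyeq_h t'_{E'}$ and $t'_{E'}\succ_{hx}t_E$ together imply $x\in E'$.
\end{definition}

\begin{thm}\label{thm:bets}
For an exchangeable learner with a branching vocabulary, these statements are equivalent:
\begin{enumerate}
\item she follows a signed prior or is stubborn;
\item she is discovery consistent;
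\item she is reverse Bayesian.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bets}]
Under (1), $\pi_h$ is proportional to $\alpha+N_h$ or to $\alpha$. Observing $x\notin E'$ leaves the weight of $E'$ unchanged and does not lower that of $E$. This gives (2).

Under (2), take $E,E'$ as in \rb, and put $t=\pi_h(E')$ and $t'=\pi_h(E)$. The bets $t_E$ and $t'_{E'}$ are indifferent at $h$, and neither can become strictly preferred at $hx$. This gives (3).

Now assume (3). Let $C,D$ be cells of $\Sigma_h$, with $x\in C$ and $y\in D$. By \xb, $\pi_h(C)\pi_{hx}(D)$ is the $\Pi_h$-probability that the next two outcomes fall in $C$ and then $D$. So by \xa,
\begin{equation}\label{eq:sym}
\pi_h(C)\,\pi_{hx}(D)=\pi_h(D)\,\pi_{hy}(C).
\end{equation}
I use freely that $\pi_h$ does not depend on the order of $h$.

\medskip\noindent\emph{Step 1: all discoveries rescale beliefs by the same factor.}
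Let $x$ lie in a catch-all $C$ of $\Sigma_h$. By \rb\ there is $r>0$ with $\pi_{hx}(D)=r\pi_h(D)$ for every cell $D\ne C$. By \eqref{eq:sym}, $\pi_{hy}(C)=r\pi_h(C)$ for every $y\notin C$. This shows that $r$ is the same for all $x\in C$. Taking $y$ in another catch-all shows that $y$ has the same factor $r$. Call the common factor $r(h)$. Summing over cells, for $E\in\Sigma_h$ and $y\notin E$,
\begin{equation}\label{eq:scale}
\pi_{hy}(E)=r(h)\pi_h(E)\qquad\text{if $y\notin F_h$ or $E\cap F_h=\emptyset$.}
\end{equation}

\medskip\noindent\emph{Step 2: the factor depends only on $|h|$.}
Fix $a\in F_h$ and any outcome $y$. By branching, some catch-all $C$ of $\Sigma_h$ does not contain $y$. Applying \eqref{eq:scale} twice in each order gives
$$r(hy)r(h)\pi_h(C)=\pi_{hya}(C)=\pi_{hay}(C)=r(ha)r(h)\pi_h(C).$$
So $r(hy)$ has the same value $r'$ for all $y$.

Write $r=r(h)$. Take $x\in C$ and $x'\in C'$, where $C\neq C'$ are catch-alls, and put $t=\pi_h(C)$. Applying \eqref{eq:scale} to $C$ and to its complement gives
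$$\pi_{hxx'}(C)=r'\bigl(1-r(1-t)\bigr),\qquad \pi_{hx'x}(C)=1-r'(1-rt).$$
These are equal, so $r'(2-r)=1$. It follows that $0<r<2$, that $r'=1$ exactly when $r=1$, and that otherwise
$$\frac1{1-r'}=\frac1{1-r}+1 .$$
Any two histories $h,h'$ have, up to order, the common extension $hh'$. So there are two cases. Either $r(h)=1$ for all $h$, or there is a constant $\theta$ with $1/(1-r(h))=\theta+|h|+1$ for all $h$. In the latter case $|1-r(h)|<1$ shows that none of $\theta+2,\theta+3,\dots$ lies in $[-1,1]$. Hence $\theta>-1$.

In the first case put $\kappa=0$ and $m_n=1$. In the second put $\kappa=1$ and $m_n=\theta+n$. In both, $m_n>0$, $m_{n+1}=m_n+\kappa$ and $r(h)=m_{|h|}/m_{|h|+1}$. Define the weights $w_h=m_{|h|}\pi_h$. Then \eqref{eq:sym} holds with $w$ in place of $\pi$, and \eqref{eq:scale} becomes, for $E\in\Sigma_h$ and $y\notin E$,
\begin{equation}\label{eq:keep}
w_{hy}(E)=w_h(E)\qquad\text{if $y\notin F_h$ or $E\cap F_h=\emptyset$.}
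\end{equation}
Total weight rises by $\kappa$ with each observation. So a discovery adds exactly $\kappa$ to its own cell.

\medskip\noindent\emph{Step 3: repetitions act like discoveries.}
Fix an outcome $a$, and write $w_h(a)$ for $w_h(\{a\})$. I show by induction on $j\ge1$ that $w_h(a)$ is the same for all $h$ in which $a$ occurs $j$ times.

Let $j=1$. Every such history is, up to order, built from $(a)$ by appending outcomes other than $a$. So it suffices to show that $w_{hy}(a)=w_h(a)$ when $a$ occurs once in $h$ and $y\ne a$. If $y\notin F_h$, this is \eqref{eq:keep}. If $y\in F_h$, write $h=ga$ up to order. Then $y\in F_g$ and $a\notin F_g$. Let $C$ be the catch-all of $\Sigma_g$ that contains $a$. Since $a$ is a discovery at both $gy$ and $g$,
$$w_{hy}(C)=w_{gy}(C)+\kappa=w_g(C)+\kappa=w_h(C),$$
where the middle equality is \eqref{eq:keep}. The event $C\setminus\{a\}\in\Sigma_h$ is disjoint from $F_h$, so by \eqref{eq:keep} its weight is also the same at $hy$ and at $h$. Subtracting gives $w_{hy}(a)=w_h(a)$.

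Suppose the claim holds for $j$, and let $a$ occur $j$ times in $h$. Take a cell $D\ne\{a\}$ of $\Sigma_h$ and $y\in D$. By hypothesis $w_{hy}(a)=w_h(a)$. So \eqref{eq:sym} gives $w_{ha}(D)=w_h(D)$. Summing over $D$ gives $w_{ha}(a)=w_h(a)+\kappa$, which proves the claim for $j+1$.

The last paragraph also shows that a repetition adds $\kappa$ to its own cell and leaves the other cells alone. Hence for every $h$ and every $y$,
$$w_{hy}=w_h+\kappa\delta_y\quad\text{on }\Sigma_h,$$
where $\delta_y$ is the unit mass at $y$.

\medskip\noindent\emph{Step 4: the prior.}
Let $\alpha_h=w_h-\kappa N_h$ on $\Sigma_h$. By Step 3, $\alpha_{hy}$ extends $\alpha_h$. So $\alpha_{hh'}$ extends both $\alpha_h$ and $\alpha_{h'}$, and the $\alpha_h$ are restrictions of one finitely additive $\alpha$ on $\Sigma_\infty$.

If $\kappa=1$, positivity of the $w_h$ makes $\alpha$ a signed prior, and \eqref{eq:rule} holds. If $\kappa=0$, every $\pi_h$ is a restriction of $\alpha$. By \xb\ the $\pi_h$ determine the $\Pi_h$, so (1) follows. Finally, $r(h)$ determines $\kappa$ and $\theta$, and these determine $\alpha$. This gives exclusivity and uniqueness.
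\end{proof}

\section{Taxonomies}\label{sec:tax}

Theorem \ref{thm:main} lets the prior treat two undiscovered outcomes differently. But a DM who is unaware of both has no grounds for doing so. This section adds that symmetry in the setting of the opening example.

Let $X=\mathbb{N}^L$ with $L\ge2$. For $0\le\ell\le L$, a \emph{class of rank $\ell$} is the set of outcomes with given first $\ell$ coordinates. Thus $X$ has rank $0$ and single outcomes have rank $L$. Let $\Sigma_F$ be generated by the classes that meet $F$. Each such class of rank below $L$ yields one catch-all, namely what remains after its known subclasses are removed. So the vocabulary is branching.

Call the DM \emph{label-free} if $\Pi_{\gamma h}$ is the image of $\Pi_h$ under $\gamma$, for every permutation $\gamma$ of $X$ that permutes the classes of each rank.

\begin{thm}\label{thm:tax}
A DM is a label-free, reverse Bayesian, exchangeable learner if and only if there are numbers
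$$0\le\sigma_1<\sigma_2<\dots<\sigma_L<1,\qquad\theta>-\sigma_1,$$
such that she follows the signed prior equal to $\theta$ on $X$ and to $-\sigma_\ell$ on every class of rank $\ell\ge1$. All such numbers define a signed prior.
\end{thm}

\begin{proof}
Take such a DM and apply Theorem \ref{thm:main}. By uniqueness, $\alpha$ is invariant under the permutations $\gamma$. These act transitively on the classes of each rank. So $\alpha$ has one value, $-\sigma_\ell$, on the classes of rank $\ell$, with $\sigma_0=-\theta$. A stubborn DM would give the same positive probability to infinitely many outcomes, so $\alpha$ is a signed prior.

The catch-all left by removing $k$ classes of rank $\ell$ from a class of rank $\ell-1$ has weight
\begin{equation}\label{eq:catch}
k\sigma_\ell-\sigma_{\ell-1}.
\end{equation}
This is positive for all $k\ge1$ exactly when $\sigma_\ell\ge0$ and $\sigma_\ell>\sigma_{\ell-1}$. The condition $\alpha(\{x\})>-1$ says that $\sigma_L<1$.

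Conversely, given the numbers, assign $-\sigma_L$ to each seen outcome and \eqref{eq:catch} to each catch-all. A discovery in the catch-all \eqref{eq:catch} splits only that cell. The pieces have total weight
$$\bigl((k+1)\sigma_\ell-\sigma_{\ell-1}\bigr)+\sum_{j=\ell}^{L-1}(\sigma_{j+1}-\sigma_j)-\sigma_L=k\sigma_\ell-\sigma_{\ell-1}.$$
So the assignments are consistent and define an invariant signed prior. It has the stated values on classes, as one sees by taking $F$ to be a single outcome.
\end{proof}

After $n$ observations, the DM gives a known class $B$ of rank $\ell$ probability $(N_h(B)-\sigma_\ell)/(\theta+n)$. If $\ell<L$ and she knows $k$ of its subclasses, she gives a new subclass probability $(k\sigma_{\ell+1}-\sigma_\ell)/(\theta+n)$. This answers a question that \citet{piermont} leaves open, namely how probability should be divided when an event turns out to have two parts. A newly found variant receives weight $1-\sigma_L$, and the variants already known keep the weights they had.

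\begin{rmk}
Since $L\ge2$, we always have $\sigma_L>0$. By Corollary \ref{cor:witness}, no discovery has an exchangeable witness. At rank $\ell$ the DM uses the two-parameter rule of \citet{pitman95}, with parameters $(\sigma_\ell,\theta)$. Under that rule with $\sigma_\ell>0$, the number of classes seen by date $n$, divided by $n^{\sigma_\ell}$, converges almost surely to a positive limit \citep[Theorem 3.8]{pitman06}. So she must expect her awareness to grow forever, at a polynomial rate.
\end{rmk}

\section{New Consequences}\label{sec:kv}

Following \citet{kv13}, let $A$ be a finite set of acts, with $|A|\ge2$, and let $\mathcal K$ be a countably infinite set of consequences. Outcomes are now \emph{states}, $X=\mathcal K^A$. At each date the DM sees the consequence of every act. Let $K_h$ be the set of consequences appearing in $h$. The states she can \emph{describe} are $X_h=K_h^A$.

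She cannot tell undiscovered consequences apart. So, as in \citet{schipper}, her beliefs concern patterns. Two histories have the same \emph{pattern} if a permutation of $\mathcal K$ maps one to the other. Her belief is a probability $P$ on the pattern of the infinite sequence $x_1,x_2,\dots$. Write $P(h)$ for the probability that the sequence begins with the pattern of $h$, and put $P(v\mid h)=P(hv)/P(h)$. For $x\in X_h$, $P(x\mid h)$ is the probability of $x$ itself. For other $x$, it is the probability of $x$ up to the names of the new consequences. I assume that $P(h)$ is always positive and does not depend on the order of $h$.

Let the cells of $\Sigma_h$ be the orbits of the permutations of $\mathcal K$ that fix each element of $K_h$. This vocabulary is branching, and $P$ makes the DM an exchangeable learner.

\begin{rmk}
Condition \rb\ cannot hold here. If it did, then as in the proof of Theorem \ref{thm:tax} the DM would follow a signed prior invariant under permutations of $\mathcal K$. A constant state $(c,\dots,c)$ can be described before it is seen, so it is a catch-all at some history. All constant states would therefore have the same weight $b>0$. For a large finite set $F$ of them, $\alpha(X\setminus F)=\theta-b|F|$ would be negative, which is impossible for a union of catch-alls.
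\end{rmk}

So I weaken the condition, and ask only that odds between describable states be preserved.
\begin{enumerate}
\item[\ka] If $x\notin X_h$ and $a,b\in X_h$, then $P(a\mid hx)/P(b\mid hx)=P(a\mid h)/P(b\mid h)$.
\item[\kb] The same holds if $x\in X_h$ does not occur in $h$ and $a,b\in X_h\setminus\{x\}$.
\end{enumerate}
Condition \ka\ is Karni and Vier\o's rule for the discovery of a consequence. Condition \kb\ is the counterpart of their rule for the discovery of a new link between acts and known consequences. The first theorem needs only \ka.

\begin{thm}\label{thm:finite}
Assume \ka. Then $P$-almost surely, either every observation reveals a new consequence, or only finitely many consequences are ever observed. Moreover, given $x_1=x_2$, the expected number of distinct states ever observed is finite.
\end{thm}

Three tools are used in this proof and the next.

First, exchangeability gives $P(x\mid ha)=P(x\mid h)P(a\mid hx)/P(a\mid h)$ for $a\in X_h$. If $x\notin X_h$, then \ka\ makes this independent of $a$. Replacing entries one at a time, we find that for strings $u$ of states in $X_h$,
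\begin{equation}\label{eq:length}
P(x\mid hu)\ \text{ for $x\notin X_h$, and hence }\ P(X_h\mid hu),\ \text{ depend on $u$ only through $|u|$.}
\end{equation}

Second, let $Y\subseteq X_k$ for a history $k$. Record each later state as itself if it is in $Y$, and as a dummy symbol otherwise. This sequence is exchangeable on a finite set. Let $p=(p_a)_{a\in Y}$ be the limiting frequencies, and let $\E_k$ denote expectation given $k$. By de Finetti's theorem the later records are i.i.d.\ given $p$. So $P(u\mid k)=\E_k[p^u]$ for a string $u$ in $Y$, where $p^u=\prod_i p_{u_i}$. Further conditioning on $u$ reweights the law of $p$ by $p^u/P(u\mid k)$.

Third, for a finite $K\subset\mathcal K$, define a history $g(K)$ as follows. Fix one act. For each $c\in K$, list the state that gives $c$ under this act and $c'$ under all the others, where the consequences $c'$ are distinct and lie outside $K$. Then $K^A\subseteq X_{g(K)}$, and no entry of $g(K)$ lies in $K^A$. If $g(K)$ is appended to a history $h$ with $K_h=K$, each of its entries reveals a new consequence. This construction is where two acts are needed.

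\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix distinct states $x,y$. Let $h=(x,y)$, $Y=X_h$ and $g=g(K_h)$, and put $s=\sum_{a\in Y}p_a$.

\medskip\noindent\emph{Step 1: appending $g$ preserves the law of relative frequencies.}
By \eqref{eq:length} there are numbers $\rho_j$ such that
\begin{equation}\label{eq:rho}
\E_h[p^u s]=\rho_{|u|}\E_h[p^u]
\end{equation}
for all strings $u$ in $Y$. Apply \eqref{eq:length} at each of the histories $hg_1\cdots g_{i-1}$, with $g_i$ as the new state. This shows that $P(g\mid hu)$ depends only on $|u|$. Since $P(u\mid hg)=P(u\mid h)P(g\mid hu)/P(g\mid h)$, there are numbers $c_j$ such that
\begin{equation}\label{eq:c}
\E_{hg}[p^u]=c_{|u|}\E_h[p^u].
\end{equation}

Let $f$ be a homogeneous polynomial of degree $j$, and put $\Lambda(f)=\E_h[f(p)]/\E_h[s^j]$. By \eqref{eq:rho},
$$\E_h[f(p)s^{m-j}]=\Lambda(f)\E_h[s^m]\qquad\text{for all }m\ge j.$$
Both integrands are homogeneous of degree $m$, so by \eqref{eq:c} the same identity holds for $\E_{hg}$. Put $q=p/s$ on $\{s>0\}$. For $k=h$ and for $k=hg$, the finite signed measure
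$$B\mapsto\E_k\bigl[(f(q)-\Lambda(f))s^{j+1};\ s\in B\bigr]$$
on $(0,1]$ then has all its moments equal to zero. It therefore vanishes. Dividing by $s^{j+1}$ gives $\E_k[f(q)\mid s>0]=\Lambda(f)$. Since $q$ is bounded, its moments determine its law. So the law of $q$ given $s>0$ is the same after $h$ as after $hg$.

\medskip\noindent\emph{Step 2: a finite expectation.}
Let $\varphi(p)=\sum_{j\ge0}p_x(1-p_y)^j$. This equals $p_x/p_y$, where $0/0=0$ and $t/0=\infty$ for $t>0$. So $\varphi(p)=\varphi(q)$ if $s>0$, and $\varphi(p)=0$ if $s=0$.

The history $hg$ is a reordering of $gxy$, and $Y\subseteq X_g$. So the law of $p$ after $hg$ has density $p_xp_y/P(xy\mid g)$ with respect to its law after $g$. In particular $p_y>0$ almost surely after $hg$. With Step 1,
\begin{equation}\label{eq:bound}
\E_h[\varphi(p)]\le\E_h[\varphi(q)\mid s>0]=\E_{hg}[\varphi(p)]\le\frac{\E_g[p_x^2]}{P(xy\mid g)}<\infty .
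\end{equation}

\medskip\noindent\emph{Step 3: counting states.}
For $n\ge3$, consider the event that $x_1=x_2$, that $x_n$ has not occurred before, and that $(x_1,x_n)$ has the pattern of $(x,y)$. Exchange dates $2$ and $n$. In the resulting event the sequence begins with the pattern of $(x,y)$, the next $n-3$ states differ from $y$, and the state after them is $x$. Its probability is $P(xy)\E_{xy}[(1-p_y)^{n-3}p_x]$.

Let $S$ be the number of distinct states ever observed. Summing over $n$ and over the finitely many patterns of pairs of distinct states gives
$$\E[S-1;\ x_1=x_2]=\sum_{(x,y)}P(xy)\,\E_{xy}[\varphi(p)].$$
This is finite by \eqref{eq:bound}, which proves the second claim. By exchangeability, $S<\infty$ almost surely on the event that some state occurs twice.

Finally, suppose that after some history $k$ the DM observes a state $a\in X_k$. The law of $p_a$ is then reweighted in proportion to $p_a$. So $p_a>0$ almost surely, and $a$ occurs again. There are countably many patterns of this kind. Hence $S<\infty$ almost surely on the event that some observation reveals no new consequence.
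\end{proof}

With \kb\ added, the beliefs can be listed in full. Let $\beta:X\to(0,\infty)$ be invariant under permutations of $\mathcal K$. It takes finitely many values, since it depends only on which acts share a consequence. Let $\kappa\in\{0,1\}$. Consider an urn whose colors are the states built from $m$ fixed consequences. Its initial weights are $\beta$, and each draw adds $\kappa$ to the weight of the color drawn. Let $P_m^{\beta,\kappa}$ be the law of the pattern of its draws.

\begin{thm}\label{thm:kv}
Conditions \ka\ and \kb\ hold if and only if, for some $\beta$ and $\kappa$, $P$ is a mixture of the laws $P_m^{\beta,\kappa}$, $m\ge1$, and of an exchangeable law under which every observation reveals a new consequence. In that case, as $a$ ranges over $X_h$,
\begin{equation}\label{eq:kvrule}
P(a\mid h)\ \propto\ \beta(a)+\kappa N_h(\{a\}).
\end{equation}
\end{thm}

\begin{proof}
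Suppose $P$ is such a mixture, and let $a\in X_h$. The last component gives $ha$ probability zero. Each urn gives it a probability proportional to $\beta(a)+\kappa N_h(\{a\})$, with a factor that does not depend on $a$. So \eqref{eq:kvrule} holds, and it implies \ka\ and \kb. Now assume \ka\ and \kb.

\medskip\noindent\emph{Step 1: observing a state does not change the odds between other states.}
Fix a finite $K$ with $|K|\ge2$. Put $Y=K^A$, $g=g(K)$ and $Z=X_g$. Let $p$ be the limiting frequencies on $Z$, and let $s$ be their sum. By \eqref{eq:length}, $\E_g[p^vs]=\rho_{|v|}\E_g[p^v]$ for strings $v$ in $Z$.

Fix $x\in Y$, which does not occur in $g$. I claim that there are numbers $t_{i,j}$ such that
\begin{equation}\label{eq:t}
\E_g[p^up_x^j]=t_{|u|,j}\,\E_g[p^u]\qquad\text{for all strings $u$ in $Z\setminus\{x\}$.}
\end{equation}
For $j=1$ this follows from \kb, by the argument that gave \eqref{eq:length}. Suppose it holds for $j$, and let $i=|u|$. Writing $p_x=s-\sum_{a\ne x}p_a$ gives
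\begin{align*}
\E_g[p^up_x^{j+1}]&=\E_g[p^up_x^js]-\sum_{a\ne x}\E_g[p^{ua}p_x^j]\\
&=\rho_{i+j}t_{i,j}\E_g[p^u]-t_{i+1,j}\E_g[p^u(s-p_x)]\\
&=\bigl(\rho_{i+j}t_{i,j}-t_{i+1,j}(\rho_i-t_{i,1})\bigr)\E_g[p^u].
\end{align*}
This proves \eqref{eq:t}. It follows that for $a,b\in Z\setminus\{x\}$, the odds of $a$ against $b$ after $gu$ and $j$ further copies of $x$ equal $\E_g[p^{ua}]/\E_g[p^{ub}]$. These odds do not depend on $j$.

\medskip\noindent\emph{Step 2: the odds are affine in the counts.}
Fix $z\in Z\setminus Y$, and let $v$ range over strings in $Y$. By Step 1 there are positive functions $f_a$ with
$$P(a\mid gv)=f_a(N_v(\{a\}))\,P(z\mid gv)\qquad\text{for }a\in Y.$$
Also by Step 1, the odds between states of $Z\setminus Y$ do not depend on $v$.

For distinct $a,b\in Y$, the identity $P(ab\mid gv)=P(ba\mid gv)$ now reduces to $P(z\mid gva)=P(z\mid gvb)$. So $P(z\mid gv)$ depends only on $|v|$. The same is true of $P(Z\mid gv)$, and hence of $\sum_{a\in Y}f_a(N_v(\{a\}))$. Therefore
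$$f_a(i+1)-f_a(i)=f_b(j+1)-f_b(j)\qquad\text{for all $a\ne b$ and $i,j\ge0$.}$$
Thus the $f_a$ are affine with a common slope, which is nonnegative because they stay positive. After a common rescaling, $f_a(i)=\beta_K(a)+\kappa_Ki$ with $\beta_K>0$ and $\kappa_K\in\{0,1\}$.

If $K_h=K$, then by \ka\ the odds within $Y$ are the same after $h$ as after $hg$, which is a reordering of $gh$. So \eqref{eq:kvrule} holds with $\beta_K$ and $\kappa_K$.

Let $K\subset K'$, and append to such an $h$ the constant states of the consequences in $K'\setminus K$. By \ka, $\beta_K+\kappa_KN_h$ and $\beta_{K'}+\kappa_{K'}N_h$ are proportional on $K^A$. Letting one count tend to infinity shows that $\kappa_K=\kappa_{K'}$. It also shows that $\beta_K$ and $\beta_{K'}$ are equal on $K^A$ if the common value is $1$, and proportional if it is $0$. The same comparison applies to two histories related by a permutation of $\mathcal K$. In particular $\beta_K$ is the same on all constant states, and when $\kappa_K=0$ we may scale it to equal $1$ there. The $\beta_K$ are then restrictions of one invariant $\beta$. So \eqref{eq:kvrule} holds for all $h$, the case $|K_h|=1$ being trivial.

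\medskip\noindent\emph{Step 3: the mixture.}
Let $M$ be the number of consequences ever observed. It is unaffected by permuting dates, so $P$ remains exchangeable when conditioned on its value. By Theorem \ref{thm:finite}, on $\{M=\infty\}$ every observation almost surely reveals a new consequence. It remains to treat $\{M=m\}$.

Fix $K$ of size $m$, and let $U(h)$ be the probability that the urn on $K^A$ produces the string $h$. Let $K_h=K$, and let $u$ be a string in $K^A$. By \eqref{eq:length} we may write $\eta_{|u|}=P(X_h\mid hu)$. By \eqref{eq:kvrule}, $P(a\mid hu)=\eta_{|u|}U(hua)/U(hu)$ for $a\in K^A$. Hence
$$\frac{P(hu,\ M=m)}{U(hu)}=\frac{P(hu)\prod_{j\ge|u|}\eta_j}{U(hu)}=\frac{P(h)\prod_{j\ge0}\eta_j}{U(h)}=\frac{P(h,\ M=m)}{U(h)}.$$
Comparing two such histories $h,h'$ with $hh'$ shows that this ratio is the same for all of them. Also $P_m^{\beta,\kappa}(h)=m!\,U(h)$. So $P(\,\cdot\,,\ M=m)$ is a constant multiple of $P_m^{\beta,\kappa}$ on histories with exactly $m$ consequences. Under both measures the sequence shows exactly $m$ consequences from some date on. These histories therefore determine both measures, and the proportionality holds everywhere.
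\end{proof}

After one unsurprising observation, then, a reverse Bayesian acts as though the world has a finite but unknown number of consequences. Her odds between all describable states, seen or not, are fixed by finitely many parameters.

\begin{ex}\label{ex:hollywood}
Draw a single sequence of consequences by the Ewens rule, and use it to fill the coordinates of $x_1,x_2,\dots$ in turn. With one act, \ka\ holds, states recur, and infinitely many consequences appear. So Theorem \ref{thm:finite} needs two acts.

With two or more acts, the belief is still exchangeable and positive, states still recur, and infinitely many consequences still appear. By Remark \ref{rmk:eb} this DM is an extended Bayesian. She even obeys \ka\ when every consequence in $x$ is new. She violates it when $x$ pairs a new consequence with an old one, because she counts $x$ as evidence for the old one. \hfill$\blacksquare$
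\end{ex}

The example locates the difficulty. A state that lies outside the old state space can still be informative about it. Extended Bayesianism allows for this and \ka\ does not. Theorems \ref{thm:finite} and \ref{thm:kv} concern exact preservation of odds by a DM who sees the whole state. They do not cover approximate preservation, or a DM who sees only the consequence of the act she chose.

\section{Notes on Earlier Work}\label{sec:lit}

\citet{kv13} introduced reverse Bayesianism, and \citet{kv17} added a catch-all for consequences not yet known. \citet{ckt} address the indeterminacy of the rule by assuming that acts are independent. This determines the posterior once the probabilities of certain new events are supplied. \citet{piermont} allows discoveries to be informative, and shows that finitely many updates share a common witness. Corollary \ref{cor:witness} shows that for an exchangeable DM even a single witness may have to give up exchangeability. \citet{gmt} study learning after a discovery under the assumption of a Dirichlet process.

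The closest work is \citet{schipper}, which treats the plain list of Example \ref{ex:list}. He shows that exchangeability does not imply reverse Bayesianism, and that the De Morgan, Ewens and two-parameter rules satisfy it. His characterizations of those rules rest on the postulates of \citet{zabell97}, which prescribe the statistics on which each prediction may depend. For a list, identity \eqref{eq:sym} turns \rb\ into the statement that the probability of a discovery depends only on the numbers of observations and of types. \citet[Proposition 1]{deblasi} use that property to characterize the Gibbs-type priors of \citet{gp}; see also \citet{bacallado}. This is an infinite-dimensional family. The results here cover arbitrary branching vocabularies and several acts. They show that a second catch-all forces the linear rule \eqref{eq:rule}, while a second act forces finiteness. Theorem \ref{thm:kv} is an analogue, for several acts, of Gnedin and Pitman's description of the Gibbs partitions with negative index as mixtures of finite urns.

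Deriving linear prediction from a condition of irrelevance goes back to \citet{johnson} and \citet{zabell82}. The equal-increments argument in the proof of Theorem \ref{thm:kv} is theirs. Related characterizations of Dirichlet priors are given by \citet{fabius}, \citet{doksum} and \citet{ss}, and the role of \eqref{eq:sym} is described by \citet{flr}. Those characterizations fix the algebra of events in advance and lead to nonnegative priors. Condition \rb\ applies only at first occurrences, and only to events the DM can conceive at the time. That is what leaves room for negative weights.

With a nonnegative prior, \eqref{eq:rule} is the urn of \citet{bm}. \citet{nguyen} observes that the two-parameter rule can be computed formally by sampling from a set with a real, possibly negative, number of elements. \citet{hs} use invariant signed measures with mass on points for algebraic purposes. \citet{cm} attach negative numbers to the undiscovered part of a sample space, as a primitive of a different updating scheme. Here the signed prior is derived from conditions on ordinary probabilities.

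The processes in Theorem \ref{thm:tax} are themselves known. They arise by iterating the fragmentation operator of \citet{pitman99}, and they belong to the wider class of taxonomic priors of \citet{rhd}. The theorem shows that they are the only label-free reverse Bayesian ones. Finally, the pattern beliefs of Section \ref{sec:kv} are the edge exchangeable models of \citet{cd}, and Example \ref{ex:hollywood} is a case of their Hollywood model.

\end{document}
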